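\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Kth}{\operatorname{K}}
\newcommand{\Ktop}{\operatorname{K}^{\operatorname{top}}}
\newcommand{\KK}{\operatorname{KK}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{document}

\title[A short proof of the Connes-Kasparov conjecture]
{A short proof of the Connes-Kasparov conjecture for almost connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
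Chabert, Echterhoff and Nest showed that the Baum-Connes assembly map of a
second countable almost connected group is an isomorphism. We give a short
proof of their theorem, including the version with coefficients in the compact
operators. The geometric study of orbit spaces is replaced by a semi-algebraic
choice of one point in each orbit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}\label{sec-intro}

The purpose of this paper is to simplify the proof of the following theorem of
Chabert, Echterhoff and Nest \cite{CEN}. We write $G_0$ for the identity
component of a locally compact group $G$, and call $G$ \emph{almost connected}
if $G/G_0$ is compact.

\begin{thm}\label{thm-main}
For every second countable almost connected group $G$, the assembly map
$$\mu:\Ktop_*(G)\to \Kth_*(C_r^*(G))$$
is an isomorphism.
\end{thm}

The amenable case goes back to Kasparov (see \cite{Kas}), and is now contained
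in the theorem of Higson and Kasparov \cite{HK}. Wassermann \cite{Was} treated
connected linear reductive groups by representation theory, and Lafforgue
\cite{Laf} treated connected semi-simple groups with finite center by Banach
$\KK$-theory. For reductive groups there are further proofs \cite{Afg, CHST}.
For general $G$ the only proof we know of is that of \cite{CEN}, which descends
to Lafforgue's work by the Mackey machine and induction on the dimension. This
method was initiated in \cite{CE2} and developed further in \cite{ELN}.

The induction requires coefficients. A \emph{$G$-algebra} is a separable
$C^*$-algebra with a strongly continuous action of $G$. We say that $G$
\emph{satisfies BC for} a $G$-algebra $A$ if the assembly map
$$\mu_A:\Ktop_*(G,A)\to \Kth_*(A\rtimes_rG)$$
of \cite{BCH} is bijective. We say that $G$ satisfies \emph{twisted BC} if it
satisfies BC for $\K(H)$, for every separable Hilbert space $H$ and every
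action of $G$ on $\K(H)$. Taking $H=\CC$, we see that Theorem \ref{thm-main}
is contained in the next result, which is also from \cite{CEN} and is the
statement we prove.

\begin{thm}\label{thm-main1}
Let $G$ be a second countable locally compact group. If $G/G_0$ satisfies BC
for all coefficient algebras, then $G$ satisfies twisted BC.
\end{thm}

We keep the inductive strategy of \cite{CEN} and the $\Kth$-theoretic results
on which that paper rests: the $\gamma$-element, the theorem of Higson and
Kasparov, the permanence theorems for extensions and induction, and Lafforgue's
theorem on unconditional completions. They are stated where they are needed.
No result of \cite{CEN} is used.

The main difficulty is to pass from the stabilizers of a linear action to the
whole group. In \cite{CEN} this is done by stratifying the orbit space so that
the strata admit open, finite-to-one maps onto triangulated spaces, and by
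proving a theorem on continuous fields over such spaces. The argument draws on
Glimm's theorem, Puk\'anszky's analysis of locally algebraic groups,
Rosenlicht's quotients, semi-algebraic triviality, and a finiteness theorem of
Borel and Harish-Chandra.

Our observation is that the orbit space need not be looked at. Repeated
bisection of an interval shows that BC can be tested on the level sets of
\emph{any} continuous invariant map to $\RR^n$. The map need not be open and
its image is irrelevant. A suitable map is obtained by picking a point in each
orbit according to a semi-algebraic rule. Its level sets are exactly the
orbits, and it is continuous off a closed invariant set of smaller dimension.
None of the tools just listed is then required.

There are two further simplifications. The inductive step works with an
arbitrary nontrivial closed connected abelian normal subgroup, so that one
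application of the Stone-von Neumann theorem replaces the three cases which
\cite{CEN} distinguishes according to the structure of the nilradical. In the
semi-simple case we use the rapid decay inequality, which passes at once to the
extensions that occur, so that no spherical functions have to be built on them.

The paper is organized as follows. In \S\ref{sec-prel} we state the permanence
results and reduce to Lie groups. The passage from stabilizers to the whole
group is in \S\ref{sec-orbit}. Semi-simple groups are treated in
\S\ref{sec-semi}, and \S\ref{sec-general} contains the induction. Numbered
references to \cite{CEN} are to the preprint of 2001. The journal version also
has a theorem on $p$-adic groups, which is not our subject.

\section{Preliminaries and a first reduction}\label{sec-prel}

All groups are second countable and locally compact. We use freely that
amenable groups satisfy BC for all coefficients \cite{HK}, and that BC is
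invariant under equivariant Morita equivalence \cite{CE1}. We also use that a
Lie group $G$ with finitely many components has a maximal compact subgroup $L$
and that $L\to G$ is a homotopy equivalence \cite[Chapter XV]{Ho}. In
particular $G=LG_0$, and $L_0=L\cap G_0$ is maximal compact in $G_0$.

The spectrum of a $C^*$-algebra $A$ is denoted by $\widehat A$. For a locally
closed set $Y\subseteq\widehat A$ we write $A|_Y$ for the subquotient of $A$
with spectrum $Y$.

Let $A$ be a $G$-algebra and $N$ a closed normal subgroup of $G$. The canonical
twisted action of $(G,N)$ on $A\rtimes_rN$ is Morita equivalent to an ordinary
action of $G/N$ on
$$A[N]:=(A\rtimes_rN)\otimes\K(\ell^2),$$
see \cite{E2}. In particular, the spectra of $A[N]$ and $A\rtimes_rN$ agree as
$G$-spaces.

\begin{thm}[{\cite[Theorem 2.1]{CEO}, see also \cite[\S3]{CE2}}]\label{thm-ext}
Suppose that the inverse image in $G$ of each compact subgroup of $G/N$
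satisfies BC for $A$. Then $G$ satisfies BC for $A$ if and only if $G/N$
satisfies BC for $A[N]$.
\end{thm}

We shall use this through two immediate consequences.

\begin{cor}\label{cor-ext}
Let $N$ be a closed normal subgroup of $G$.
\begin{enumerate}
\item If $G/N$ satisfies BC for all coefficients, and the inverse images of its
compact subgroups satisfy twisted BC, then $G$ satisfies twisted BC.
\item If $N$ is amenable, then $G$ satisfies BC for $A$ if and only if $G/N$
satisfies BC for $A[N]$.
\end{enumerate}
\end{cor}

The second permanence result concerns algebras over a homogeneous space.

\begin{thm}[{\cite{E1} and \cite[\S2]{CE2}}]\label{thm-ind}
Let $P\subseteq G$ be a closed subgroup, $A$ a $G$-algebra, and
$\varphi:\widehat A\to G/P$ a continuous equivariant map. Then $A$ is induced
from the $P$-algebra $B=A|_{\varphi^{-1}(eP)}$, and $G$ satisfies BC for $A$ if
and only if $P$ satisfies BC for $B$.
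\end{thm}

\begin{cor}\label{cor-ind}
Let $G$ act transitively on a locally compact Hausdorff space $O$, with
stabilizers satisfying twisted BC. Then $G$ satisfies BC for each $G$-algebra
$A$ that admits a continuous equivariant injection $\widehat A\to O$.
\end{cor}

\begin{proof}
By Baire's theorem $O\cong G/G_x$ for $x\in O$. The algebra $B$ of Theorem
\ref{thm-ind} is separable and its spectrum has at most one point. So it is
zero or isomorphic to some $\K(H)$ \cite{Ro}.
\end{proof}

Now let $G$ be almost connected. Then $A\mapsto A\rtimes_rG$ preserves short
exact sequences \cite[Corollary 6.9]{KW}. Moreover, there is an idempotent
$\gamma\in\KK^G(\CC,\CC)$ such that, for all $A$, the map $\mu_A$ is injective
with image $\gamma\cdot\Kth_*(A\rtimes_rG)$; see \cite[Theorem 5.7]{Kas} and
\cite[\S5]{Tu}. The action of $\gamma$ commutes with all maps induced by
$\KK^G$-classes \cite[Theorem 2.14]{Kas}. Taking both degrees together, put
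$$F(A):=(1-\gamma)\cdot\Kth_*(A\rtimes_rG).$$
Thus $G$ satisfies BC for $A$ exactly when $F(A)=0$.

\begin{lem}\label{lem-F}
Let $G$ be almost connected and let $I$ be a closed invariant ideal of a
$G$-algebra $A$.
\begin{enumerate}
\item The sequence $F(I)\to F(A)\to F(A/I)$ is exact. If $F(A/I)=0$, then
$F(I)\to F(A)$ is bijective.
\item If $I$ is the closure of the union of closed invariant ideals
$I_1\subseteq I_2\subseteq\cdots$, then $F(I)=\varinjlim F(I_k)$. The functor
$F$ preserves countable direct sums.
\end{enumerate}
\end{lem}

\begin{proof}
Since $G$ is exact, the crossed products give a six-term exact sequence in
$\Kth$-theory. Up to suspension and Bott isomorphisms, its boundary maps are
built from the equivariant inclusions of $C_0(\RR)\otimes A/I$ and of $I$ into
the mapping cone of $A\to A/I$. Hence all six maps commute with the idempotent
$1-\gamma$, and the images of this idempotent form an exact sequence. This
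gives (i). For (ii), note that $\bigcup_k I_k\rtimes_rG$ is dense in
$I\rtimes_rG$, and that $\Kth$-theory is continuous and additive.
\end{proof}

Next let $\alpha$ be an action of an arbitrary group $G$ on $\K=\K(H)$,
$H\neq0$. The group
$$\bar G=\{(g,w)\in G\times U(H):\alpha_g=\Ad w\}$$
is a locally compact central extension of $G$ by $\TT$, and is a Lie group if
$G$ is one. Its unitary representation $W:(g,w)\mapsto w$ implements $\alpha$.
For a closed normal subgroup $N$ of $G$, let $\bar N$ be the inverse image of
$N$ in $\bar G$. Let $\Sigma(N)$ be the subspace of the unitary dual of
$\bar N$ consisting of those $\sigma$ with $\sigma(z)=z^{-1}1$ for all
$z\in\TT$. As $\TT$ is central, $G$ acts by conjugation on $\bar N$, and hence
on $\Sigma(N)$. The following fact is standard (compare
\cite[Theorem 18]{Gr}).

\begin{lem}\label{lem-spec}
If $N$ is amenable, the spectrum of $\K[N]$ is equivariantly homeomorphic to
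$\Sigma(N)$.
\end{lem}

\begin{proof}
The full and reduced crossed products by $N$ agree. Write $\dot n\in N$ for the
image of $n\in\bar N$. The formula $\sigma(n)=\pi(W_n)^*u_{\dot n}$ matches the
covariant representations $(\pi,u)$ of $(\K,N)$ with the commuting pairs
$(\pi,\sigma)$ of representations of $\K$ and $\bar N$ such that
$\sigma(z)=z^{-1}1$ on $\TT$. Therefore
$$\K\rtimes N\cong\K\otimes C^*(\bar N)|_{\Sigma(N)}.$$
The same formula shows that $G$ acts by $\alpha$ on the first factor and by
conjugation on the second.
\end{proof}

The remaining sections prove

\begin{prop}\label{prop-main}
Every Lie group with finitely many components satisfies twisted BC.
\end{prop}

The main theorem is deduced from this as in \cite{CEN}.

\begin{proof}[Proof of Theorem \ref{thm-main1}, assuming Proposition
\ref{prop-main}]
By Corollary \ref{cor-ext}(i) with $N=G_0$, we may take $G$ almost connected.
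There is then a compact normal subgroup $C$ such that $Q=G/C$ is a Lie group
with finitely many components \cite{MZ}. Fix an action of $G$ on $\K$. Since
$\bar C$ is compact, the spectrum $\Sigma(C)$ of $\K[C]$ is countable and
discrete. So $\K[C]$ is the direct sum of its restrictions to the $Q$-orbits.
The stabilizers are open in $Q$ and thus satisfy twisted BC by Proposition
\ref{prop-main}. By Corollary \ref{cor-ind} and Lemma \ref{lem-F}(ii), $Q$
satisfies BC for $\K[C]$. Now apply Corollary \ref{cor-ext}(ii).
\end{proof}

\section{Baum-Connes for algebras over a linear representation}
\label{sec-orbit}

Throughout this section $G$ is almost connected. Our aim is

\begin{thm}\label{thm-orbit}
Let $\rho:G\to\GL(V)$ be a continuous representation on a finite dimensional
real vector space. Suppose that $\rho(G)$ is a semi-algebraic subset of
$\End(V)$ and that every stabilizer $G_x$, $x\in V$, satisfies twisted BC. Then
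$G$ satisfies BC for each $G$-algebra $A$ that admits a continuous equivariant
injection $\varphi:\widehat A\to V$.
\end{thm}

We need two lemmas. The first takes the place of the results on continuous
fields in \cite[Proposition 3.1]{CEN} and \cite[\S2]{ELN}, which also work with
the $(1-\gamma)$-part of $\Kth$-theory. See \cite{Da} for a related theorem in
$\KK$-theory and for the role of finite dimensionality in such statements.

\begin{lem}\label{lem-bisect}
Let $A$ be a $G$-algebra and $f:\widehat A\to\RR^n$ a continuous $G$-invariant
map. If $F(A|_{f^{-1}(y)})=0$ for all $y\in\RR^n$, then $F(A)=0$.
\end{lem}

\begin{proof}
It suffices to treat $n=1$: the case $n-1$ applies to the level sets of the
first coordinate of $f$, and the case $n=1$ then applies to that coordinate.
Identifying $\RR$ with $(0,1)$, we regard $f$ as a map to $[0,1]$. For locally
closed $J\subseteq[0,1]$ put $A_J=A|_{f^{-1}(J)}$.

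Let $J$ be a closed interval with midpoint $m$ and closed halves $J'$, $J''$.
Consider the inclusion and restriction maps
$$A_{J'\smallsetminus\{m\}}\oplus A_{J''\smallsetminus\{m\}}
\longrightarrow A_J\longrightarrow A_{J'}\oplus A_{J''}.$$
The first map and the composite are inclusions of ideals, with quotients
$A_{\{m\}}$ and $A_{\{m\}}\oplus A_{\{m\}}$. By Lemma \ref{lem-F}(i) both
induce isomorphisms on $F$. Hence $F(A_J)\to F(A_{J'})\oplus F(A_{J''})$ is
bijective.

Suppose that $0\neq z\in F(A)$. By repeated bisection we find closed intervals
$J_1\supseteq J_2\supseteq\cdots$, shrinking to a point $t$, such that $z$ has
nonzero image in every $F(A_{J_k})$. The kernels $I_k$ of the maps
$A\to A_{J_k}$ increase, and their union is dense in the kernel $I$ of
$A\to A_{\{t\}}$. As $F(A_{\{t\}})=0$, the class $z$ comes from $F(I)$, and
hence from some $F(I_k)$ by Lemma \ref{lem-F}(ii). But then $z$ vanishes in
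$F(A_{J_k})$, a contradiction.
\end{proof}

The second lemma uses three basic facts of semi-algebraic geometry
\cite[Chapters 2--4]{vdD}.
\begin{itemize}
\item A set defined from semi-algebraic sets by a first order formula is
semi-algebraic (Tarski-Seidenberg).
\item If a map has semi-algebraic graph, then its domain has a finite partition
into semi-algebraic sets on each of which the map is continuous.
\item If $S\neq\emptyset$ is semi-algebraic, then
$\dim(\overline S\smallsetminus S)<\dim S=\dim\overline S$.
\end{itemize}
The map $s$ below is given by the standard construction of definable choice
\cite[Chapter 6, \S1]{vdD}.

\begin{lem}\label{lem-choice}
Let $\Gamma\subseteq\GL(n,\RR)$ be a semi-algebraic subgroup. There are a map
$s:\RR^n\to\RR^n$ whose nonempty level sets are the $\Gamma$-orbits, and closed
invariant sets
$$\RR^n=X_0\supseteq X_1\supseteq\cdots\supseteq X_{n+1}=\emptyset,$$
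such that the restriction of $s$ to each $X_i\smallsetminus X_{i+1}$ is
continuous.
\end{lem}

\begin{proof}
A nonempty semi-algebraic subset of $\RR$ is a finite union of points and
intervals. Let $a\leq b$ be the endpoints of its leftmost component. Choose the
point $(a+b)/2$, $a+1$, $b-1$ or $0$, according as both endpoints, only $a$,
only $b$, or neither are finite. In a nonempty semi-algebraic set
$E\subseteq\RR^n$ we choose a point one coordinate at a time. The first
coordinate $y_1$ is chosen by this rule from the first projection of $E$, and
we continue with the slice $\{y'\in\RR^{n-1}:(y_1,y')\in E\}$.

Let $s(x)$ be the point so chosen in the orbit $\Gamma x$. It lies in that
orbit and depends only on it, so the nonempty level sets of $s$ are the orbits.
The relation $y\in\Gamma x$ is semi-algebraic and the rule is first order.
Hence $s$ has semi-algebraic graph.

Given a closed invariant semi-algebraic set $X_i$, let $X_{i+1}$ be the closure
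of the set of points at which $s|_{X_i}$ is discontinuous. This set is
semi-algebraic. It is invariant, since $s$ is invariant and $\Gamma$ acts on
$X_i$ by homeomorphisms. It remains to see that $\dim X_{i+1}<\dim X_i$ if
$X_i\ne\emptyset$. Partition $X_i$ into finitely many semi-algebraic sets $S_j$
on which $s$ is continuous. If $x\in S_k$ is outside all the sets
$\overline{S_j}\smallsetminus S_j$, then $S_k$ is a neighborhood of $x$ in
$X_i$, and so $s|_{X_i}$ is continuous at $x$. Thus $X_{i+1}$ lies in the
closure of $\bigcup_j(\overline{S_j}\smallsetminus S_j)$, which has smaller
dimension than $X_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-orbit}]
Identify $V$ with $\RR^n$ and apply Lemma \ref{lem-choice} to $\rho(G)$. Put
$U_i=X_i\smallsetminus X_{i+1}$, and write $A_Y=A|_{\varphi^{-1}(Y)}$ for
locally closed $Y\subseteq V$. An orbit $O\subseteq U_i$ is a level set of the
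continuous map $s|_{U_i}$, so it is locally compact. Corollary \ref{cor-ind}
gives $F(A_O)=0$. Lemma \ref{lem-bisect}, applied to $s\circ\varphi$, now gives
$F(A_{U_i})=0$. By Lemma \ref{lem-F}(i) and the exact sequences
$$0\to A_{U_i}\to A_{X_i}\to A_{X_{i+1}}\to0,$$
descending induction on $i$ yields $F(A)=0$.
\end{proof}

\section{The semi-simple case}\label{sec-semi}

Here we prove Proposition \ref{prop-main} when $G_0$ is semi-simple. We write
$\lambda$ for the left regular representation. Two analytic results are needed.
The first is a special case of Lafforgue's theorem.

\begin{thm}[{\cite[Th\'eor\`eme 0.0.2 and Proposition 1.7.6]{Laf}}]
\label{thm-Laf}
Let $G$ act continuously, properly and isometrically on a Riemannian symmetric
space of noncompact type. Let $\A$ be the completion of $C_c(G)$ in an algebra
norm such that $\|\lambda(f)\|\leq\|f\|=\|f^*\|$, and such that $|f|\leq|h|$
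implies $\|f\|\leq\|h\|$. Then the assembly map of $G$ is the composite of an
isomorphism $\Ktop_*(G)\to\Kth_*(\A)$ with
$\lambda_*:\Kth_*(\A)\to\Kth_*(C_r^*(G))$.
\end{thm}

The second is the rapid decay inequality, which goes back to Herz \cite{He}.
See \cite{CPS}, or \cite{Boy} for a short proof.

\begin{thm}\label{thm-RD}
Let $G$ be a connected semi-simple Lie group with finite center. Fix a point
$o$ of its symmetric space, and put $\ell(g)=d(o,go)$ and
$\|f\|_{(t)}=\|(1+\ell)^tf\|_{L^2(G)}$. Then there are $C,t>0$ such that
\begin{equation}\label{eq-RD}
\|\lambda(f)\|\leq C\|f\|_{(t)}\qquad\text{for all } f\in C_c(G).
\end{equation}
\end{thm}

We combine them in the usual way. The stability of \eqref{eq-RD} used below is
well known (compare \cite{CPS}), and the spectral radius estimate is a variant
of the one in \cite{Laf0}.

\begin{prop}\label{prop-adjoint}
Let $G$ be a Lie group with finitely many components such that $G_0$ is
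semi-simple with trivial center. Then $G$ satisfies twisted BC.
\end{prop}

\begin{proof}
We may assume that $G$ is not compact. Fix an action $\alpha$ on $\K$ and form
$\bar G$. Let $L\subseteq G$ be maximal compact. The Killing form defines a
$G$-invariant metric on the symmetric space $G/L=G_0/L_0$, so $\bar G$ acts on
it properly and isometrically. Define $\ell$ and $\|\cdot\|_{(t)}$ on $\bar G$
using $o=eL$.

We first check \eqref{eq-RD} for $\bar G$. For $f\in C_c(\bar G_0)$ define
$f^\flat\in C_c(G_0)$ by $f^\flat(g\TT)=(\int_\TT|f(gz)|^2dz)^{1/2}$. This
preserves all the weighted norms, and
$|f*h(g)|\leq f^\flat*h^\flat(g\TT)$ by Cauchy-Schwarz. So \eqref{eq-RD} holds
for $\bar G_0$. A function on $\bar G$ is a sum of $[G:G_0]$ disjointly
supported left translates of functions on $\bar G_0$, by elements that fix $o$
and thus preserve $\ell$. The regular representation of $\bar G$ restricts to a
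multiple of that of $\bar G_0$. Hence \eqref{eq-RD} holds for $\bar G$ with a
larger $C$.

The group $\bar G$ has no nonzero continuous homomorphism to $\RR$, so it is
unimodular. Therefore the weighted norms are $*$-invariant, and \eqref{eq-RD}
bounds right convolution as well. The weight $w=(1+\ell)^{2t}$ satisfies
$w(gg')\leq4^t(w(g)+w(g'))$, whence
$w|f*h|\leq4^t\big((w|f|)*|h|+|f|*(w|h|)\big)$. It follows that
\begin{equation}\label{eq-prod}
\|f*h\|_{(2t)}\leq
4^tC\big(\|f\|_{(2t)}\|h\|_{(t)}+\|f\|_{(t)}\|h\|_{(2t)}\big).
\end{equation}
Thus a multiple of $\|\cdot\|_{(2t)}$ satisfies the hypotheses of Theorem
\ref{thm-Laf}. The completion $\A$ is a weighted $L^2$-space, which $\lambda$
embeds densely in $C_r^*(\bar G)$.

Let $f\in\A$ have spectral radius $r$ in $\A$, and let $f^k$ denote its
convolution powers. By \eqref{eq-prod} and the Cauchy-Schwarz inequality
$\|h\|_{(t)}^2\leq\|h\|_{(2t)}\|h\|_{(0)}$, there is a constant $C'$ with
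$$\|f^{2k}\|_{(2t)}
\leq C'\|f^k\|_{(2t)}^{3/2}\|f^k\|_{(0)}^{1/2}
\leq C'\|f^k\|_{(2t)}^{3/2}\big(\|\lambda(f)\|^{k-1}\|f\|_{(0)}\big)^{1/2}.$$
Taking $k$-th roots and letting $k\to\infty$ gives
$r^2\leq r^{3/2}\|\lambda(f)\|^{1/2}$, that is, $r\leq\|\lambda(f)\|$. Suppose
now that $a\in1+\A$ is invertible in the unitization of $C_r^*(\bar G)$. By
density there is $b\in1+\A$ such that $1-ab$ and $1-ba$ have operator norm less
than $1$. Their spectral radii in $\A$ are then less than $1$, so $a$ is
invertible in the unitization of $\A$. By the density theorem
\cite[Th\'eor\`eme A.2.1]{Bos}, $\lambda_*$ is an isomorphism. So $\bar G$
satisfies BC for $\CC$.

The action of $\bar G$ on $\K$ is implemented by $W$, and hence is Morita
equivalent to the trivial action on $\CC$. By Corollary \ref{cor-ext}(ii),
$G=\bar G/\TT$ satisfies BC for $\K[\TT]$. In
$\K\rtimes\TT=\K\otimes C^*(\TT)$, the trivial character of $\TT$ cuts out an
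invariant direct summand on which the twist is trivial and the action is
$\alpha$. Since BC passes to direct summands, $G$ satisfies BC for
$(\K,\alpha)$.
\end{proof}

The center, which may be infinite, is handled by Theorem \ref{thm-orbit}.

\begin{cor}\label{cor-semi}
Let $G$ be a Lie group with finitely many components such that $G_0$ is
semi-simple or trivial. Then $G$ satisfies twisted BC.
\end{cor}

\begin{proof}
Fix an action on $\K$ and let $N$ be the center of $G_0$. It is discrete and
normal in $G$, and it is finitely generated, being a quotient of
$\pi_1(G_0/N)$. For $n\in\bar N$, the map $g\mapsto gng^{-1}n^{-1}$ is a
homomorphism $\bar G_0\to\TT$ that factors through the perfect group $G_0$.
Hence $\bar N$ is central in $\bar G_0$. In particular $\bar N$ is abelian and
the $G$-orbits in $\bar N$ are finite.

Choose a finite $G$-invariant set $S\subseteq\bar N$ which, together with
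$\TT$, generates $\bar N$. Then $\sigma\mapsto\sigma|_S$ is a continuous
equivariant injection of $\Sigma(N)$ into the permutation representation
$V=\CC^S$ of $G/N$. The image of $G/N$ in $\GL(V)$ is finite, hence
semi-algebraic. Every stabilizer has finitely many components, and its identity
component $G_0/N$ has trivial center. By Proposition \ref{prop-adjoint}, Lemma
\ref{lem-spec} and Theorem \ref{thm-orbit}, $G/N$ satisfies BC for $\K[N]$.
Corollary \ref{cor-ext}(ii) finishes the proof.
\end{proof}

\section{The general case}\label{sec-general}

To apply Theorem \ref{thm-orbit} in general we need a criterion for $\rho(G)$
to be semi-algebraic. It rests on two classical theorems of Chevalley
\cite[Chapter 3, \S\S3--4]{OV}: the derived algebra of any Lie subalgebra of
$\mathfrak{gl}(V)$ is the Lie algebra of a real algebraic subgroup of $\GL(V)$,
and every compact subgroup of $\GL(V)$ is real algebraic. The lemma, and the
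reduction to its hypothesis in the final proof, have counterparts in
\cite[\S5]{CEN}.

\begin{lem}\label{lem-alg}
Let $G$ be a Lie group with finitely many components, let $D$ be the closure of
$[G_0,G_0]$, and suppose that $G/D$ is compact. Let $\rho:G\to\GL(V)$ be a
continuous finite dimensional real representation. Then $\rho(G)$ is
semi-algebraic, and $G_x/(G_x)_0$ is amenable for every $x\in V$.
\end{lem}

\begin{proof}
Let $L\subseteq G$ be maximal compact. Since $D$ is connected,
$\pi_1(L_0)=\pi_1(G_0)$ maps onto $\pi_1(G_0/D)$. So $L_0$ maps onto the torus
$G_0/D$, and $G=LD$. The connected group $M=\rho([G_0,G_0])$ has Lie algebra
$[d\rho(\mathfrak g),d\rho(\mathfrak g)]$. It is therefore the identity
component of a real algebraic group, hence closed and semi-algebraic. Thus
$\rho(D)=M$, and $\rho(G)=\rho(L)M$ is closed and semi-algebraic.

The stabilizer $\rho(G)_x$ is semi-algebraic, so it has finitely many
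components. Its identity component is $\rho((G_x)_0)$. Hence, with
$P=G_0\cap\ker\rho$, the subgroup $(G_x)_0P$ has finite index in $G_x$. The
group $P/P_0$ is discrete and normal in the connected group $G_0/P_0$, so it is
abelian. Since $P_0\subseteq(G_x)_0$, the group $G_x/(G_x)_0$ has an abelian
subgroup of finite index.
\end{proof}

The next lemma supplies the representation.

\begin{lem}\label{lem-SvN}
Let a Lie group $G$ act on $\K$, and let $N$ be a closed connected abelian
normal subgroup. Then there are a finite dimensional real representation $V$ of
$G/N$ and a continuous equivariant injection $\Sigma(N)\to V$.
\end{lem}

\begin{proof}
The Lie group $\bar N$ is connected and $[\bar N,\bar N]\subseteq\TT$. So it is
nilpotent, and its center $Z$ is connected. Let $V$ be the dual of the Lie
algebra of $Z$. Conjugation defines a representation of $G$ on $V$ that is
trivial on $N$, and differentiation embeds $\widehat Z$ equivariantly as a
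closed subgroup of $V$. The map $\Sigma(N)\to\widehat Z$ which assigns to a
representation its central character is continuous and equivariant. We show
that it is injective.

Let $\sigma\in\Sigma(N)$ have central character $\chi$. Then $\sigma$ factors
through $E=\bar N/\ker\chi$. All commutators of $\bar N$ lie in $\TT$, and
$\TT\cap\ker\chi=\{1\}$. Hence the center of $E$ is exactly
$Z/\ker\chi\cong\TT$. So $E$ is a connected Lie group whose Lie algebra is a
Heisenberg algebra of dimension $2m+1$, with $m\geq0$. By the Stone-von Neumann
theorem, $E$ has up to equivalence only one irreducible unitary representation
with the nontrivial central character $\chi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
Let $G$ be a Lie group with finitely many components, and assume the
proposition for all such groups of smaller dimension. By Corollary
\ref{cor-semi}, which includes dimension zero, we may suppose that the solvable
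radical of the Lie algebra $\mathfrak g$ is nonzero. Let $D$ be the closure of
$[G_0,G_0]$. The group $G/D$ has an abelian identity component of finite index,
so it is amenable.

If $G/D$ is not compact, then each of its compact subgroups has dimension less
than $\dim(G/D)$. The inverse image of such a subgroup has finitely many
components and dimension less than $\dim G$. So $G$ satisfies twisted BC by the
induction hypothesis and Corollary \ref{cor-ext}(i).

Suppose that $G/D$ is compact, and fix an action of $G$ on $\K$. Let
$\mathfrak a$ be the last nonzero term of the derived series of the radical of
$\mathfrak g$, and let $N$ be the closure of $\exp\mathfrak a$. This is a
connected abelian normal subgroup of positive dimension. Put $Q=G/N$. By Lemmas
\ref{lem-spec} and \ref{lem-SvN}, the spectrum of $\K[N]$ injects continuously
and equivariantly into a representation $V$ of $Q$.

By Lemma \ref{lem-alg}, the image of $Q$ in $\GL(V)$ is semi-algebraic, and for
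each $x\in V$ the discrete group $Q_x/(Q_x)_0\cong G_x/(G_x)_0$ is amenable.
The inverse images in $Q_x$ of its finite subgroups have finitely many
components and dimension at most $\dim Q<\dim G$. By the induction hypothesis
and Corollary \ref{cor-ext}(i), every $Q_x$ satisfies twisted BC. Theorem
\ref{thm-orbit} shows that $Q$ satisfies BC for $\K[N]$, and so $G$ satisfies
BC for $\K$ by Corollary \ref{cor-ext}(ii).
\end{proof}

This completes the proof of Theorems \ref{thm-main} and \ref{thm-main1}.

\end{document}
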